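\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[margin=2.85cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\DeclareMathOperator{\Bad}{Bad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short cut to Littlewood and friends}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of the theorem of Haynes,
  Jensen and Kristensen on inhomogeneous forms of the Littlewood and
  mixed Littlewood conjectures for badly approximable numbers. No
  appeal is made to the theorems of Kaufman and Jarn\'ik, or to the
  theory of discrepancy. In their place we use an explicit measure
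  whose Fourier decay follows from the Cauchy--Schwarz inequality and
  one summation by parts.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Write $\norm{x}$ for the distance from $x$ to $\Z$. Littlewood
conjectured that
\begin{equation}
  \label{eq:LC}
  \liminf_{q\to\infty} q\norm{q\alpha}\norm{q\beta}=0
\end{equation}
for all real $\alpha$ and $\beta$. There is something to prove only
when both numbers lie in the set $\Bad$ of \emph{badly approximable}
numbers, the irrationals whose partial quotients are bounded.
Einsiedler, Katok and Lindenstrauss \cite{EKL} showed that the
exceptions to \eqref{eq:LC} form a set of Hausdorff dimension $0$.
Before that, Pollington and Velani \cite{PV} had found, for each
$\alpha\in\Bad$, a set of $\beta\in\Bad$ of dimension $1$ for which
the product in \eqref{eq:LC} is infinitely often at most $1/\log q$.

The conjecture has two relatives which concern us here. The mixed
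Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT} replaces
$\norm{q\alpha}$ by a \emph{pseudo-absolute value}
\[
  \abs{q}_{\D}=\min\{1/n_k : n_k \text{ divides } q\},
\]
where the \emph{pseudo-absolute value sequence} $\D=(n_k)$ consists of
integers $1=n_0<n_1<\cdots$, each dividing the next.\footnote{Strict
  increase is tacit in \cite{HJK}, where lacunarity is inferred from
  divisibility.} Cassels' problem, solved by Shapira \cite{Sh},
introduces shifts into \eqref{eq:LC} and asks for pairs
$(\alpha,\beta)$ which work for all shifts at once. Haynes, Jensen and
Kristensen brought the three problems together in the following
result, which we prove anew.

\begin{thm}[{\cite[Theorem 1]{HJK}}]
  \label{thm:main}
  Suppose that we are given $\epsilon>0$, countably many numbers
  $\alpha_i\in\Bad$ and countably many pseudo-absolute value sequences
  $\D_j$. Then the set $G$ of all $\beta\in\Bad$ with the following
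  three properties has Hausdorff dimension $1$.
  \begin{itemize}
  \item[(i)] For every $i$ and every $\gamma\in\R$, infinitely many
    $q\in\N$ satisfy
    \[
      q\norm{q\alpha_i}\norm{q\beta-\gamma}<(\log q)^{-1/2+\epsilon}.
    \]
  \item[(ii)] For every $j$ and every $\delta\in\R$,
    \[
      \liminf_{q\to\infty} q\abs{q}_{\D_j}\norm{q\beta-\delta}=0.
    \]
  \item[(iii)] Whenever $\D_j=(n_k)$ satisfies $n_k\le C^k$ for some
    $C>1$, and for every $\delta\in\R$, infinitely many $q\in\N$
    satisfy
    \[
      q\abs{q}_{\D_j}\norm{q\beta-\delta}<(\log q)^{-1/2+\epsilon}.
    \]
  \end{itemize}
\end{thm}

The original proof has two halves. The first is quoted: by the theorems
of Kaufman \cite{Ka} and Jarn\'ik, $\Bad$ carries measures of dimension
close to $1$ whose Fourier transforms decay polynomially. The second is
an almost sure bound for the discrepancy of lacunary sequences, drawn
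from the Erd\H{o}s--Tur\'an inequality and a lemma of G\'al--Koksma
type.

Later authors have strengthened the second half, and with it the rate
in (i). Technau and Zafeiropoulos \cite{TZ} sharpened the discrepancy
bound (see also \cite{CZ}). Chow and Technau \cite{CT} estimated the
largest gap instead, and their estimate was improved by Stefanescu
\cite{St} and made sharp by Peres and Yang \cite{PY}. Hauke, Shubin,
Stefanescu and Zafeiropoulos \cite{HSSZ} reached the rate
$O(1/\log q)$ by a percolation argument. All of these results take
Fourier decay as a hypothesis, so that each needs a theorem such as
Kaufman's before it says anything about $\Bad$.

Our aim is simplicity, and we keep the original rate. We prove both
halves from the textbook identities for continued fractions and the
Fourier series of a tent function. The main saving is in the first
half. Only measures of dimension close to $1$ are needed, and for these
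the pairs of consecutive denominators of convergents are so plentiful
that we can afford to sum over \emph{all} pairs of integers of about
the same size. In the second half, a single use of Markov's inequality
deals with every shift at once.

Section \ref{sec:measure} constructs the measure and states the two
halves as Theorems \ref{thm:measure} and \ref{thm:gaps}. The proofs
are in Section \ref{sec:proofs}, and Section \ref{sec:remarks} comments
on the scope of the method.

We put $e(x)=\exp(2\pi i x)$ and $\hat\mu(\xi)=\int e(\xi x)\,d\mu(x)$.
The notation $f\ll g$, or $g\gg f$, means that $\abs{f}\le Kg$ for a
constant $K$, which may depend on the measure and the sequence under
discussion.

\section{An explicit measure and lacunary sequences}
\label{sec:measure}

Let $w=(a_1,\dots,a_k)$ be a word of positive integers, and let
$p_j/q_j$ be the convergents of the continued fraction
$[a_1,\dots,a_k]=1/(a_1+1/(a_2+\cdots))$, starting from $p_0/q_0=0/1$.
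Put $c_w=q_{k-1}$ and $d_w=q_k$. The map
\[
  g_w(x)=\frac{p_{k-1}x+p_k}{c_wx+d_w}\qquad(0\le x\le1)
\]
places $w$ in front of the continued fraction expansion of $x$. We use
three standard facts (see e.g.\ \cite{Kh}). First, since
$p_{k-1}q_k-p_kq_{k-1}=(-1)^k$,
\begin{equation}
  \label{eq:difference}
  g_w(x)-g_w(y)=\frac{(-1)^k(x-y)}{(c_wx+d_w)(c_wy+d_w)}.
\end{equation}
Second, a concatenation $vw$ has $d_{vw}=d_vq_k+c_vp_k$, so that
\begin{equation}
  \label{eq:product}
  d_vd_w\le d_{vw}\le 2d_vd_w.
\end{equation}
Third, $c_w/d_w=[a_k,\dots,a_1]$. A rational in $(0,1)$ has exactly one
expansion whose last entry is at least $2$. Hence
\emph{$w\mapsto(c_w,d_w)$ is a bijection from the words with $a_1\ge2$
  to the pairs of coprime integers $1\le c<d$.}

Fix an integer $B\ge 2^{32}$, and let $W$ be the set of words with
\[
  a_1\ge2\qquad\text{and}\qquad c_w\le B<d_w\le 2B.
\]
Discarding from the $B^2$ pairs $(c,d)$ in this range those with a
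common factor $m\ge2$, we find that
\[
  \#W\ge B^2-\sum_{m=2}^B\frac Bm\Big(\frac Bm+1\Big)
  \ge\Big(2-\frac{\pi^2}{6}\Big)B^2-B\log B\ge\frac{B^2}{4}.
\]
A proper prefix $v$ of a word $w\in W$ has $d_v\le c_w\le B$, and so is
not in $W$. Let $W_n$ be the set of concatenations of $n$ words of $W$.
It follows that each member of $W_n$ splits into such words in only one
way, and that no member is a prefix of another. With
\eqref{eq:product}, this gives
\begin{equation}
  \label{eq:size}
  \#W_n\ge(B/2)^{2n},\qquad\text{and}\qquad
  B^n\le d_w\le(4B)^n\quad\text{for } w\in W_n.
\end{equation}

Now choose $w_1,w_2,\dots$ independently and uniformly from $W$, and
let $\mu_B$ be the distribution of the number whose continued fraction
expansion is $w_1w_2\cdots$. No partial quotient of this number exceeds
$2B$, so $\mu_B(\Bad)=1$. The following theorem is our substitute for
those of Kaufman and Jarn\'ik.

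\begin{thm}
  \label{thm:measure}
  Let $s=\log(B/2)/\log(4B)$. Then
  \begin{itemize}
  \item[(a)] $\mu_B(I)\ll\abs{I}^s$ for every interval $I$, and
  \item[(b)] $\hat\mu_B(\xi)\ll\abs{\xi}^{-1/24}$ for $\abs{\xi}\ge1$.
  \end{itemize}
\end{thm}

The use of independent blocks of partial quotients, and of the fact
that a word can be recovered from its last two denominators, goes back
to Kaufman \cite{Ka}. His proof of decay, developed further in
\cite{QR,JS,LS}, compares two words at one point. It estimates an
oscillatory Lebesgue integral for each pair of words, sorts the pairs
by how close their denominators are, and then transfers the result from
Lebesgue measure to the singular measure. We avoid these steps by
comparing two points under one word, as do Bourgain and Dyatlov
\cite{BD} and Li \cite{Li}. Where they go on to use sum-product
estimates or renewal theory, we merely enlarge a sum of non-negative
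terms. This classical device for bilinear forms was applied to
continued fractions by Bourgain and Kontorovich \cite{BK} in their work
on Zaremba's conjecture.

Our second tool concerns \emph{lacunary} sequences of positive integers
$(m_k)$, meaning that $m_{k+1}\ge\rho m_k$ for some fixed $\rho>1$.

\begin{thm}
  \label{thm:gaps}
  Let $\mu$ be a Borel probability measure on $[0,1]$ such that
  $\hat\mu(\xi)\ll\abs{\xi}^{-\eta}$ for some $\eta>0$. Let $(m_k)$ be
  lacunary and let $0<\theta<1/2$. Then $\mu$-almost every $\beta$ has
  the property that, for all $\gamma\in\R$,
  \begin{equation}
    \label{eq:hit}
    \norm{m_k\beta-\gamma}<2k^{-\theta}
    \quad\text{for infinitely many } k.
  \end{equation}
\end{thm}

This statement is implicit in \cite{HJK}, and stronger ones are in
\cite{CT,St,HSSZ,PY}. Our proof keeps the mean square estimate of
\cite{HJK}. It borrows from \cite{CT} the idea of detecting gaps by a
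weighted count over $N<k\le2N$, and it exploits the fact, stressed in
\cite{HSSZ}, that success is needed only infinitely often.

\section{Proofs}
\label{sec:proofs}

We prove Theorems \ref{thm:measure} and \ref{thm:gaps} in turn and then
combine them. The first requires the Kusmin--Landau inequality (see
\cite[Theorem 2.1]{GK}), whose classical proof is short enough to
include.

\begin{lem}
  \label{lem:KL}
  Let $\phi$ be a real function on a bounded interval $I$, with a
  continuous monotonic derivative satisfying
  $0<\lambda\le\abs{\phi'}\le1/2$. Then
  $\sum_{d\in I\cap\Z}e(\phi(d))\ll1/\lambda$, with an absolute implied
  constant.
\end{lem}

\begin{proof}
  We may suppose that $\phi'>0$. For each $d\in I\cap\Z$ but the last,
  put $\Delta_d=\phi(d+1)-\phi(d)\in[\lambda,1/2]$. Then
  \[
    e(\phi(d))=\tfrac12(1+i\cot\pi\Delta_d)
    \big(e(\phi(d))-e(\phi(d+1))\big).
  \]
  The numbers $\cot\pi\Delta_d$ form a monotonic sequence in
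  $[0,1/\lambda]$, so summation by parts gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
  Write $\mu=\mu_B$. The intervals $g_w((0,1))$ with $w\in W_n$ are
  disjoint, since no word of $W_n$ is a prefix of another. Each has
  mass $1/\#W_n$, and by \eqref{eq:difference} and \eqref{eq:size} each
  has length at least $\frac12(4B)^{-2n}$. In (a) we may assume that
  $(4B)^{-2n-2}<\abs{I}\le(4B)^{-2n}$ for some $n\ge1$. Then $I$ meets
  at most four of these intervals, whence
  \[
    \mu(I)\le4(B/2)^{-2n}=4(4B)^{-2ns}\ll\abs{I}^s.
  \]
  This proves (a). In particular $\mu$ has no atoms and, as $s>1/2$,
  \begin{equation}
    \label{eq:energy}
    \iint\abs{x-y}^{-1/2}\,d\mu(x)\,d\mu(y)
    \ll\sum_{j\ge0}2^{j/2}2^{-js}<\infty.
  \end{equation}

  In (b) we may assume that $\xi\ge1$. Define $n\ge1$ and $U$ by
  \[
    B^{3n-3}<4\xi\le B^{3n},\qquad U=(4B)^n.
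  \]
  By construction, $\mu$ is the average of its images under the maps
  $g_w$ with $w\in W_n$. The Cauchy--Schwarz inequality, followed by
  \eqref{eq:difference} with $y=0$, therefore gives
  \[
    \abs{\hat\mu(\xi)}^2
    \le\frac1{\#W_n}\sum_{w\in W_n}
    \abs{\int e(\xi g_w(x))\,d\mu(x)}^2
    =\frac1{\#W_n}\sum_{w\in W_n}J(c_w,d_w),
  \]
  where for any positive integers $c$ and $d$ we set
  \[
    J(c,d)=\abs{\int e\Big(\frac{\xi x}{d(cx+d)}\Big)\,d\mu(x)}^2
    =\iint e\Big(\frac{\xi(x-y)}{(cx+d)(cy+d)}\Big)\,d\mu(x)\,d\mu(y).
  \]
  The pairs $(c_w,d_w)$ are distinct, because every $w\in W_n$ has
  $a_1\ge2$. Since $J\ge0$, we may use \eqref{eq:size} to enlarge the
  sum to a full rectangle:
  \begin{equation}
    \label{eq:rectangle}
    \abs{\hat\mu(\xi)}^2\le(B/2)^{-2n}
    \sum_{c=1}^{U}\ \sum_{d=B^n}^{U}J(c,d).
  \end{equation}

  Fix $1\le c\le U$ and distinct $x,y\in[0,1]$, and for
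  $B^n\le t\le U$ let
  \[
    \phi(t)=\frac{\xi(x-y)}{(cx+t)(cy+t)},\qquad\text{so that}\qquad
    \phi'(t)=-\phi(t)\Big(\frac1{cx+t}+\frac1{cy+t}\Big).
  \]
  The derivative is monotonic. As $cx+t$ and $cy+t$ lie in $[B^n,2U]$,
  \[
    \frac{\abs{x-y}}{64^n}\ll\frac{2\xi\abs{x-y}}{(2U)^3}
    \le\abs{\phi'(t)}\le\frac{2\xi}{B^{3n}}\le\frac12.
  \]
  By the trivial bound and Lemma \ref{lem:KL},
  \begin{equation}
    \label{eq:inner}
    \sum_{d=B^n}^{U}e(\phi(d))
    \ll\min\Big(U,\frac{64^n}{\abs{x-y}}\Big)
    \le\frac{8^nU^{1/2}}{\abs{x-y}^{1/2}}.
  \end{equation}
  Integrating this by means of \eqref{eq:energy} and summing over $c$,
  we obtain from \eqref{eq:rectangle} that
  \[
    \abs{\hat\mu(\xi)}^2\ll(B/2)^{-2n}\,8^nU^{3/2}
    =\big(2^8B^{-1/2}\big)^n\le B^{-n/4}\le\xi^{-1/12}.
    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
  Let $N$ be so large that $r=N^{-\theta}\le1/2$, and put
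  \[
    S_h(\beta)=\sum_{N<k\le2N}e(hm_k\beta).
  \]
  Distinct indices $k,l$ in this range have $\abs{m_k-m_l}\gg\rho^N$.
  Hence, uniformly in the integer $h\ne0$,
  \begin{equation}
    \label{eq:meansquare}
    \int\abs{S_h}^2\,d\mu=N+\sum_{k\ne l}\hat\mu(h(m_k-m_l))
    \ll N+N^2\rho^{-\eta N}\ll N.
  \end{equation}

  The tent function $f(t)=\max(0,1-\norm{t}/r)$ has the Fourier series
  $\sum_{h\in\Z}b_he(ht)$, where $b_0=r$ and
  $b_h=\sin^2(\pi hr)/(\pi^2h^2r)$ for $h\ne0$. The coefficients are
  non-negative and add up to $f(0)=1$. So \eqref{eq:meansquare} shows
  that the function
  \[
    R_N=\sum_{h\ne0}b_h\abs{S_h}
    \qquad\text{satisfies}\qquad\int R_N\,d\mu\ll N^{1/2}.
  \]
  By Markov's inequality, the set $E_N=\{\beta:R_N(\beta)\ge rN\}$ has
  measure $\ll N^{\theta-1/2}$, which tends to $0$. Thus
  $\bigcap_{N\ge N_0}E_N$ is null for every $N_0$. In other words,
  almost every $\beta$ lies outside $E_N$ for infinitely many $N$.

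  If $\beta\notin E_N$, then for every $\gamma\in\R$,
  \[
    \sum_{N<k\le2N}f(m_k\beta-\gamma)
    =rN+\sum_{h\ne0}b_he(-h\gamma)S_h(\beta)\ge rN-R_N(\beta)>0.
  \]
  So some $k$ with $N<k\le2N$ has
  $\norm{m_k\beta-\gamma}<N^{-\theta}\le2k^{-\theta}$, as required.
\end{proof}

It remains to choose the lacunary sequences, which we do as in
\cite{HJK}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Choose $\theta$ with $\max(0,1/2-\epsilon)<\theta<1/2$. To each
  $\alpha_i$ attach the sequence $(m_k)_{k\ge1}$ of denominators of its
  convergents. If its partial quotients are less than $A$, then
  \[
    m_k\norm{m_k\alpha_i}\le1\qquad\text{and}\qquad
    (1+1/A)\,m_k\le m_{k+1}\le Am_k.
  \]
  To each $\D_j=(n_k)$ attach the sequence $m_k=n_k$, for which
  \[
    m_k\abs{m_k}_{\D_j}=1\qquad\text{and}\qquad m_{k+1}\ge2m_k.
  \]
  These are countably many lacunary sequences. By Theorems
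  \ref{thm:measure}(b) and \ref{thm:gaps}, $\mu_B$-almost every $\beta$
  lies in $\Bad$ and satisfies \eqref{eq:hit} for all of them and for
  all shifts.

  Take such a $\beta$ and let $q=m_k$. Property (ii) is immediate from
  \eqref{eq:hit}. The sequences relevant to (i) and (iii) have
  $\log m_k\ll k$, so that $2k^{-\theta}<(\log m_k)^{-1/2+\epsilon}$
  for all large $k$, and these properties follow too. Thus
  $\mu_B$-almost every $\beta$ belongs to $G$.

  If intervals $I_1,I_2,\dots$ cover $G$, then Theorem
  \ref{thm:measure}(a) now gives
  \[
    1\le\sum_l\mu_B(I_l)\ll\sum_l\abs{I_l}^s.
  \]
  Hence $\dim G\ge s=\log(B/2)/\log(4B)$. The set $G$ does not depend
  on $B$, and letting $B\to\infty$ shows that $\dim G=1$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

The proof of Theorem \ref{thm:measure} is short because losses of the
form $K^n$, with $K$ absolute, are absorbed by taking $B$ large. For
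the same reason it says nothing about numbers with a small bound on
their partial quotients, which are covered by \cite{Ka,QR}. Results on
subsets of $\Bad$ of full dimension do not require that case. For
instance, $\mu_B$ can replace Kaufman's measure in \cite{CT,St,HSSZ},
although the better rates obtained there still need those authors'
finer versions of Theorem \ref{thm:gaps}.

The exponent $1/24$ was chosen for convenience. For any $0<\sigma<s$,
the minimum in \eqref{eq:inner} is at most
$U^{1-\sigma}(64^n/\abs{x-y})^{\sigma}$, and the same argument gives
$\abs{\hat\mu_B(\xi)}^2\ll(4^{3+2\sigma}B^{-\sigma})^n$. Every decay
exponent below $1/6$ is therefore reached once $B$ is large. By
comparison, as the dimension tends to $1$, the exponent of Queff\'elec
and Ramar\'e \cite{QR} tends to $1/9$, and that of Lequen and Sahlsten
\cite{LS} for Patterson--Sullivan measures tends to $1/6$.

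\end{document}
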